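\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Delaunay Graphs of Most Norms in Space\\ Have Unbounded Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the plane, the Delaunay graphs of every convex distance function have bounded dilation. By lifting a fractal curve, we show that this fails in every dimension $d\ge3$, and that it fails for most norms in the sense of Baire category. Explicit counterexamples in three dimensions are the norms $\max(\sqrt{x^2+y^2},|z|)$ and $((x^2+y^2)^3+z^6)^{1/6}$.
\end{abstract}

\section{Introduction}

The {\em dilation} of a geometric graph is the largest factor by which a shortest path between two vertices exceeds their straight-line distance. Delaunay triangulations were among the first graphs shown to have bounded dilation.

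Chew proved this for the triangulations defined by empty squares~\cite{C86} and by empty equilateral triangles~\cite{C89}. Dobkin, Friedman and Supowit~\cite{DFS} did the same for empty circles. Their constant was reduced by Keil and Gutwin~\cite{KG} and then to $1.998$ by Xia~\cite{X}; see Mo, Cheng and Ding~\cite{MCD} for recent progress. Exact constants are known for several other shapes, including squares~\cite{BGHP} and arbitrary triangles~\cite{BDS}.

Bose, Carmi, Collette and Smid~\cite{BCCS} showed that the choice of shape affects only the constant. For {\em every} convex body $K$ in the plane, the graph defined by empty homothets of $K$ has bounded dilation. Their bound can be expressed in terms of the ratio of the perimeter of $K$ to its width, so it is uniform over all fat shapes.

These proofs rely on planarity, and much less has been published about higher dimensions; the survey~\cite{BS} gives further background. The closest work we know is that of Bose et al.~\cite{BCD}. They bound the dilation of the skeleton of a simplicial polyhedron inscribed in a sphere, and show that no bound holds if the vertices are only near a sphere. Their counterexample concerns the edges of the convex hull, and not the whole Delaunay graph. Icking et al.~\cite{IKLM} found that convex distance functions in space lack some combinatorial properties of planar ones.

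We consider whether the theorem of~\cite{BCCS} extends beyond the plane. There is some reason to expect that it does. In any dimension, two sites are joined by a Delaunay path inside every homothet of $K$ that contains them. A path can therefore never be forced to stray far from its endpoints, and a counterexample must force it to be long within a small region. We know of no earlier convex body, in any dimension, whose Delaunay graphs have unbounded dilation.

We show that the theorem does not extend. In every dimension $d\ge3$ we give convex bodies for which the dilation on $n$ sites grows at least as a power of $\log n$. For a circular cylinder, and for bodies arbitrarily close to a ball, the exponent can be any number less than $1/2$. Other examples are strictly convex with real-analytic boundary. Moreover, the bodies with bounded dilation form a meager set, both among all convex bodies and among the unit balls of norms.

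The idea comes from Eppstein's proof that $\beta$-skeletons have unbounded dilation~\cite{E}. A Koch-like curve with very small angles can be arbitrarily long, although between any two nonadjacent vertices there is a third that is nearly in line with them. Such a curve is harmless to a planar Delaunay graph, whose chords provide shortcuts. However, the empty circle of each chord is much larger than the chord itself. We use the extra dimension to make an edge pay for the size of its empty region. We place columns of sites along the curve, at heights so arranged that a large empty body can touch two columns only at very different heights.

\section{Convex Delaunay graphs}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. A {\em homothet} of $K$ with {\em ratio} $R>0$ is a translate of $RK$. Given a set $S$ of sites, we call a homothet {\em empty} if its interior contains no site. The {\em Delaunay graph} $DG_K(S)$ joins two sites whenever some empty homothet contains both. Other conventions for degenerate point sets give subgraphs of this graph, so our lower bounds hold for them too. We use Euclidean lengths $|uv|$; any other norm changes the dilation by at most a constant factor.

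For $d\ge3$, write $\R^d=\R^2\times\R^{d-2}$. The {\em shadow} $\bar K$ is the projection of $K$ onto $\R^2$. The {\em depth} of a point in a set is its distance from the complement. For $1\le p\le\infty$, we call $K$ {\em $p$-flat} if there are $\rho,\kappa>0$ for which the following hold.
\begin{itemize}
\item {\bf Round shadow.} $\bar K$ is a union of disks of radius $\rho$, and an intersection of disks of radius $1/\rho$.
\item {\bf Long fibers.} If $x$ has depth $\delta>0$ in $\bar K$, then $\{y:(x,y)\in\operatorname{int}K\}$ contains an open axis-parallel cube of side $\kappa\delta^{1/p}$. Here $1/\infty=0$.
\end{itemize}
By Blaschke's rolling theorems~\cite{S}, the first condition holds whenever $\bar K$ has a $C^2$ boundary of positive curvature.

The Euclidean ball is $2$-flat. A circular cylinder in $\R^3$ is $\infty$-flat, and so is the Minkowski sum of a ball and a vertical segment, however short. The unit ball of the norm
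$$\big((x_1^2+x_2^2)^{p/2}+|y_1|^p+\cdots+|y_{d-2}|^p\big)^{1/p}$$
is $p$-flat, because its shadow is the unit disk and $1-(1-\delta)^p\ge\delta$. For the same reason, so is the unit ball of the $\ell_p$ norm on $\mathbb{C}^m$, $m\ge2$.

It will be convenient to build an infinite set of sites and then truncate it. The next lemma allows this. We write $B(s,W)$ for the closed ball with center $s$ and radius $W$.

\begin{lemma}\label{L:guard}
For every convex body $K$ there is a constant $C$ with the following property. For any point $s$ and any $W>0$ there is a set $G$ of $O(1)$ {\em guards}, each at distance at least $2W$ from $s$, such that every homothet that meets $B(s,W)$ and has no guard in its interior lies in $B(s,CW)$. This last statement remains true after sufficiently small perturbations of $K$ and $G$.
\end{lemma}

\begin{proof}
Assume $s=0$ and $W=1$. Choose $R^*$ and $C$ so that, for all $K'$ near $K$, the body $R^*K'$ contains an axis-parallel cube of side $5$ and has diameter less than $C-1$. Let $G$ consist of the nonzero points of $2\Z^d$ in $B(0,C)$.

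A homothet of $K'$ with ratio at most $R^*$ that meets $B(0,1)$ lies in $B(0,C)$. One with larger ratio can be shrunk to ratio $R^*$ about one of its points in $B(0,1)$, so it contains a cube of side $5$ lying in $B(0,C)$. The concentric cube of side $4$ contains at least two points of $2\Z^d$. Thus some guard has depth at least $1/2$ in the homothet.
\end{proof}

\section{Fractals and shadows}

Fix a $p$-flat body $K$ with $p>4$, and a number $c$ with $0<c<1/2-2/p$. Choose an integer $b=2h+4$, with $h\ge2$, so large that
\begin{equation}\label{E:eps}
\epsilon=\frac{\log 6}{\log(b/6)}\qquad\text{satisfies}\qquad c+2\epsilon<\frac12-\frac2p .
\end{equation}
The construction has one further parameter, a sufficiently large integer $k$. In this section and the next, all constants may depend on $K$, $c$ and $b$, but not on $k$. We use the small angle
$$\theta=(\log k)/\sqrt k .$$

Our {\em generator} is a planar path of $b$ unit segments: $h$ horizontal ones, then four at angles $\theta,-\theta,-\theta,\theta$, then $h$ more horizontal ones (Figure~\ref{F:gen}). Its endpoints are at distance $\mu=2h+4\cos\theta$, and $b-1\le\mu\le b-\theta^2$. Unlike the generator in~\cite{E}, it has a peak on each side.

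\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=.6cm]
\draw[dashed] (0,0)--(4,1)--(10,0)--(6,-1)--cycle;
\draw (0,0)--(3,0) (7,0)--(10,0);
\draw[ultra thick] (0,0)--(1,0) (3,0)--(4,1)--(6,-1)--(7,0) (9,0)--(10,0);
\foreach \x/\y in {0/0,1/0,2/0,3/0,4/1,5/0,6/-1,7/0,8/0,9/0,10/0}
  \fill (\x,\y) circle (2pt);
\end{tikzpicture}
\caption{The generator for $h=3$, its convex hull, and its six exposed segments.}
\label{F:gen}
\end{figure}

Let $\ell_j=\mu^j$. Start with a segment of length $\ell_k$, and $k$ times replace every segment by a similar copy of the generator. The result is a path $z_0,z_1,\dots,z_N$ with $N=b^k$ unit edges. A {\em piece of level $j$} is the subpath between two consecutive indices divisible by $b^j$. Its {\em chord}, the segment joining its endpoints, has length $\ell_j$. For $j\ge1$ it consists of $b$ pieces of level $j-1$, its {\em children}. The fractal dimension $D=\log b/\log\mu$ lies between $1$ and $2$, and $\ell_j=(b^j)^{1/D}$.

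Part (b) of the following lemma is our form of the flatness property in~\cite{E}.

\begin{lemma}\label{L:flat}
Let $u=z_i$ and $v=z_{i'}$, with $i<i'$.
\begin{enumerate}
\item[(a)] $|uv|=\Theta((i'-i)^{1/D})$.
\item[(b)] If $i'-i\ge2$, there are $\tau\in[1/3,1/2]$ and a vertex within distance $O(\theta|uv|)$ of $(1-\tau)u+\tau v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_j:[0,N]\to\R^2$ trace the chords of level $j$ at constant speed. At a vertex of a copy of the generator, $\gamma_{j-1}$ and $\gamma_j$ differ by at most $\ell_{j-1}\sin\theta$ across the chord and $4\ell_{j-1}(1-\cos\theta)$ along it. So they differ everywhere by at most $2\theta\ell_{j-1}$. Summing, $\gamma_0$ and $\gamma_j$ differ by at most $\theta\ell_j$.

The first and last segments of the generator are parallel to its chord. Hence consecutive chords of any level differ in direction by at most $2\theta$. It follows that, on any one or two consecutive pieces of level $j$, the map $\gamma_0$ is within $3\theta\ell_j$ of an affine map of speed $\ell_j/b^j$.

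Choose $j\in[1,k]$ with $b^{j-1}\le i'-i\le b^j$. The subpath from $u$ to $v$ lies in at most two consecutive pieces of level $j$, so
$$(1/b-6\theta)\ell_j\le|uv|\le(1+6\theta)\ell_j .$$
This gives (a). For (b), take the vertex with index $i''=\lfloor(i+i')/2\rfloor$, and let $\tau=(i''-i)/(i'-i)$. The distance in question is at most $6\theta\ell_j=O(\theta|uv|)$.
\end{proof}

Call a piece of level less than $k$ {\em exposed} if it is the first child, the last child, or one of the four slanted children of its parent. A large disk that avoids the vertices cannot reach the other pieces.

\begin{lemma}\label{L:shield}
There is a constant $C_0\ge1$ such that, if $z$ is a vertex nearest to a point $o$, and $z$ belongs to a piece of level $j<k$ that is not exposed, then $|oz|\le C_0\ell_j/\theta$.
\end{lemma}

\begin{proof}
Scale so that $\ell_j=1$, and place the chord of the parent from $(0,0)$ to $(\mu,0)$. Each replacement step keeps the curve within $\sin\theta$ times the new segment length of the previous curve. So $z$ is within distance $\sin\theta/(\mu-1)$ of the chord of its piece, and hence of a point $(x,0)$ with $1\le x\le\mu-1$.

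The endpoints and the two peaks of the parent form a parallelogram. Each side has length at most $h+3$, starts at an endpoint, and rises or falls by $\sin\theta$. Thus $(x,0)$ has depth at least $\sin\theta/(h+3)$ in the parallelogram. Since $\mu-1\ge2h+2>h+3$, the depth of $z$ is $\Omega(\theta)$.

Consequently some corner $v$ satisfies $(v-z)\cdot(o-z)=\Omega(\theta|oz|)$. But $v$ is a vertex of the curve, so $|ov|\ge|oz|$, which gives $2(v-z)\cdot(o-z)\le|vz|^2\le b^2$.
\end{proof}

This lets us stop all large shadows with a sparse set of points. Let $w$ be the least integer with $(b/6)^w\ge k\log k$. Then
\begin{equation}\label{E:w}
w=O(\log k),\qquad 6^w=k^{\epsilon+o(1)},\qquad \ell_w\le b^w=k^{1+\epsilon+o(1)} .
\end{equation}
For $w\le j\le k$, start from any piece of level $j$ and pass $w$ times to an exposed child. The endpoints of all the pieces of level $j-w$ obtainable in this way are the {\em posts of rank $j$}. Each piece of level $j$ contributes at most $2\cdot6^w$ posts of rank $j$, including its own endpoints. We regard posts of different ranks as distinct, even if they are at the same vertex.

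Around each post $u$ of rank $j$ we place four {\em markers} of rank $j$, at
$$u\pm(r_j,0)\quad\text{and}\quad u\pm(0,r_j),\qquad\text{where } r_j=24\,\theta\,\ell_{j-w}.$$
Two posts are {\em close} if their distance is at most $\ell_{j-w}$, where $j$ is the larger of their ranks. If posts $u,v$ are not close, and $x,x'$ are markers of $u,v$ respectively, then
\begin{equation}\label{E:far}
|uv|>1,\qquad |ux|,|vx'|\le24\theta|uv|,\qquad |xx'|\ge|uv|/2 .
\end{equation}

\begin{lemma}\label{L:shadow}
There are constants $C_1,C_2$ with the following property. Let $\bar H$ be a homothet of $\bar K$ with ratio $R\ge C_1\ell_w/\theta$, and let $j\le k$ be the largest integer with $R\ge C_1\ell_j/\theta$. Suppose that no marker of rank $j$ has depth $r_j/4$ or more in $\bar H$. Then every marker in $\bar H$ has rank at least $j$, and the posts of any two markers in $\bar H$ either are close or are at distance at most $C_2\ell_j$.
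\end{lemma}

\begin{proof}
Take $C_1=2C_0/\rho$, and write $a=\rho R$, $r=r_j$ and $\ell=\ell_{j-w}$. Then $a\ge2C_0\ell_j/\theta$. We first show that every vertex of the curve is at distance more than $r/4$ from $\bar H$.

Suppose not. Since the shadow is round, $\bar H$ contains a disk of radius $a$ whose center $o$ has a nearest vertex $z$ with $|oz|\le a+r/4$. We claim that some post $u$ of rank $j$ satisfies
$$|ou|\le a+r/3 .$$
If $|oz|\le a/2$, take an endpoint of a piece of level $j$ containing $z$. It is within distance $O(\ell_j)\le a/2$ of $z$. If $|oz|>a/2$, then by Lemma~\ref{L:shield} all pieces of level less than $j$ that contain $z$ are exposed. So $z$ lies in a piece of level $j-w$ whose endpoints are posts of rank $j$. Some point $m$ of its chord is within $\theta\ell$ of $z$, and one of its endpoints $u$ satisfies $|ou|^2\le|om|^2+\ell^2/4$. Therefore
$$|ou|\le a+r/4+\theta\ell+\ell^2/(8a)\le a+r/4+2\theta\ell=a+r/3,$$
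as claimed.

One of the four markers $x$ of $u$ satisfies $(x-u)\cdot(o-u)\ge r|ou|/\sqrt2$. For this marker,
$$|ox|^2\le\big(|ou|-r/\sqrt2\big)^2+r^2/2\le(a-0.37r)^2+r^2/2\le(a-r/4)^2,$$
where we used $a\ge3r$. So $x$ has depth at least $r/4$ in $\bar H$, a contradiction.

Thus all vertices are at distance more than $r_j/4$ from $\bar H$. A marker of rank less than $j$ is within $r_j/\mu<r_j/4$ of a vertex, so it lies outside $\bar H$.

Now let $x,x'\in\bar H$ be markers of posts $u,v$ that are not close. By (\ref{E:far}) and Lemma~\ref{L:flat}(b), some vertex is within $O(\theta|uv|)$ of a point $m'=(1-\tau)x+\tau x'$ with $1/3\le\tau\le1/2$. In any disk of radius $R/\rho$ containing $x$ and $x'$, the squared distance from $m'$ to the center is at most $(R/\rho)^2-\frac29|xx'|^2$. Since $\bar H$ is an intersection of such disks, $m'$ has depth at least $\rho|xx'|^2/(9R)$ in $\bar H$. No vertex lies in $\bar H$, so $|uv|^2/R=O(\theta|uv|)$, that is, $|uv|=O(\theta R)$. If $j<k$, this is $O(\ell_j)$ by the choice of $j$. If $j=k$, then $|uv|=O(\ell_j)$ by Lemma~\ref{L:flat}(a).
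\end{proof}

We will not be able to prevent shortcuts between close posts. Instead we measure progress along the curve by a function that ignores them.

\begin{lemma}\label{L:phi}
There is a real function $\phi$ on the vertices such that
\begin{enumerate}
\item[(a)] $\phi(z_N)-\phi(z_0)\ge\ell_k/2$;
\item[(b)] $\phi(u)=\phi(v)$ whenever $u$ and $v$ are close posts;
\item[(c)] $|\phi(u)-\phi(v)|=O(|uv|)$ for all vertices $u,v$;
\item[(d)] $|\phi(u)-\phi(v)|\le1/k$ whenever $|uv|\le k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a unit edge {\em spoiled} if it lies on the subpath between a post of some rank $j$ and a vertex within distance $\ell_{j-w}$ of that post. By Lemma~\ref{L:flat}(a), a post of rank $j$ spoils $O(b^{j-w})$ edges. There are at most $2\cdot6^wb^{k-j}$ such posts. Summing over $j$, the number of spoiled edges is $O(k(6/b)^wN)=O(N/\log k)$, which is at most $N/2$.

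Let $\phi(z_i)$ be $\ell_k/N$ times the number of unspoiled edges before $z_i$. This gives (a) and (b). Since $\ell_k=N^{1/D}$,
$$|\phi(z_i)-\phi(z_{i'})|\le N^{1/D-1}|i-i'|\le|i-i'|^{1/D},$$
and (c) follows from Lemma~\ref{L:flat}(a). The same lemma shows that vertices within distance $k^2$ are $O(k^4)$ edges apart. This gives (d), because
$$\ell_k/N=(\mu/b)^k\le\exp(-k\theta^2/b)=\exp(-(\log k)^2/b)$$
tends to zero faster than any power of $1/k$.
\end{proof}

\section{Lifting and dilation}

Say that two posts {\em conflict} if they are not close, but their distance is at most $C_2\ell_j$, where $j$ is the smaller of their ranks.

\begin{lemma}\label{L:color}
For some odd $q=O(w6^w)$, the posts can be colored by residues modulo $q$ so that conflicting posts have different colors.
\end{lemma}

\begin{proof}
Let a post $u$ of rank $j$ conflict with a post $v$ of rank $j'\ge j$. Then $\ell_{j'-w}<C_2\ell_j$, which leaves $O(w)$ choices for $j'$. By Lemma~\ref{L:flat}(a), $v$ is $O(b^j)$ edges away from $u$, so it lies in one of $O(1)$ pieces of level $j'$. This leaves $O(6^w)$ choices for $v$. Now color the posts greedily in order of decreasing rank.
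\end{proof}

Let $\eta=k^c$, and let $m_j$ be the largest power of two not exceeding $\ell_j$. For each post $u$, of rank $j$ and color $\chi$, let
$$Y(u)=\{\eta y:\ y\in m_j\Z,\ y\equiv\chi\!\!\pmod q\}.$$
Since $q$ is odd, this is an arithmetic progression with difference $\eta qm_j$. Over each marker $x$ of $u$ we place the column of sites $\{x\}\times Y(u)^{d-2}$. Let $S_\infty$ be the union of all the columns. For a site $\sigma$ belonging to the post $u$ we write $\phi(\sigma)=\phi(u)$. (If a site belongs to several posts, any one of them may be used.)

\begin{lemma}\label{L:edge}
If two sites $\sigma,\sigma'$ lie in a homothet $H$ of $K$ that is empty with respect to $S_\infty$, then $|\sigma\sigma'|=\Omega(\eta\,|\phi(\sigma)-\phi(\sigma')|)$.
\end{lemma}

\begin{proof}
Let $u,v$ be the posts of the two sites, and let $R$ be the ratio of $H$. By Lemma~\ref{L:phi}(b) we may assume that $u$ and $v$ are not close. Then (\ref{E:far}) gives $|\sigma\sigma'|\ge|uv|/2>1/2$.

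Suppose first that $R<C_1\ell_w/\theta$. Then $|uv|=O(R)$, which is at most $k^2$ by (\ref{E:w}), since $\epsilon<1/4$. Lemma~\ref{L:phi}(d) gives $\eta|\phi(u)-\phi(v)|\le1$, and we are done.

Otherwise define $j$ as in Lemma~\ref{L:shadow}. We check that the shadow $\bar H$ satisfies the hypothesis of that lemma. Suppose that a marker of rank $j$ has depth at least $r_j/4\ge6\theta\ell_jb^{-w}$ in $\bar H$. The fiber of $\operatorname{int}H$ over this marker contains an open cube of side
$$\kappa R^{1-1/p}(r_j/4)^{1/p}
=\Omega\big(\ell_j\,\theta^{-1+2/p}\,b^{-w/p}\big)
\ge\ell_j\,k^{1/2-2/p-\epsilon/p-o(1)} .$$
The sites over the marker have spacing $\eta qm_j\le\ell_j\,k^{c+\epsilon+o(1)}$, which is smaller by (\ref{E:eps}). So the cube contains a site, contrary to the emptiness of $H$.

Let $j'$ be the smaller of the ranks of $u$ and $v$. Lemma~\ref{L:shadow} now gives $j'\ge j$ and $|uv|\le C_2\ell_j\le C_2\ell_{j'}$. Hence $u$ and $v$ conflict, and their colors differ. The last coordinates of $\sigma$ and $\sigma'$ are therefore different. Both are multiples of $\eta m_{j'}$, so
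$$|\sigma\sigma'|\ge\eta m_{j'}\ge\eta\ell_{j'}/2\ge\eta|uv|/(2C_2).$$
The result follows from Lemma~\ref{L:phi}(c).
\end{proof}

\begin{theorem}\label{T:main}
Let $d\ge3$ and $4<p\le\infty$, and let $K\subset\R^d$ be $p$-flat. For every $c$ with $0<c<1/2-2/p$, there are $n$-point sets $S$ for which $DG_K(S)$ has dilation $\Omega((\log n)^c)$.
\end{theorem}

\begin{proof}
The vertices $z_0$ and $z_N$ are posts of rank $w$. Choose sites $s$ and $t$ belonging to them, with their last $d-2$ coordinates between $0$ and $\eta qm_w$. Both $\eta qm_w$ and $r_w$ are polynomially bounded in $k$, so $|st|\le2\ell_k$.

Apply Lemma~\ref{L:guard} with $W=\eta\ell_k$. Let $S$ consist of the guards and the sites of $S_\infty$ in $B(s,CW)$. Consider a path from $s$ to $t$ in $DG_K(S)$. If it leaves $B(s,W)$, its length exceeds $\eta\ell_k$. If not, it visits no guard, and the empty homothet of each of its edges lies in $B(s,CW)$. These homothets are then empty with respect to $S_\infty$ as well. Summing Lemma~\ref{L:edge} along the path and using Lemma~\ref{L:phi}(a), we see that the path has length $\Omega(\eta\ell_k)$. The dilation is therefore $\Omega(k^c)$.

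There are $O(kb^k)$ markers, each with $O(W^{d-2})$ sites of $S$ over it, so $|S|=2^{O(k)}$. Given $n$, we can thus take $k=\Theta(\log n)$ with $|S|\le n$. We place the remaining sites outside $B(s,CW)$, where they do not affect the argument.
\end{proof}

For instance, the cylinder norm $\max(\sqrt{x^2+y^2},|z|)$ allows every exponent $c<1/2$. The strictly convex, real-analytic norm $((x^2+y^2)^3+z^6)^{1/6}$ allows every $c<1/6$.

\section{Typical norms}

Our point sets are highly degenerate, and our bodies are flat in a special direction. One might suspect that the high dilation depends on these features. We now show that it survives perturbations of both. We measure the distance between convex bodies by the Hausdorff metric.

\begin{lemma}\label{L:open}
Suppose that $S$ is finite and $DG_K(S)$ has dilation greater than $T\ge1$. Then we can add $O(1)$ sites to $S$ so that the dilation exceeds $T$ after all sufficiently small perturbations of $K$ and of the sites.
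\end{lemma}

\begin{proof}
Choose sites $s,t$ such that every path between them is longer than $T|st|$. Add the guards of Lemma~\ref{L:guard} for $W=2T|st|$. This creates no edge between old sites, and a path from $s$ through a guard has length at least $2W$. So every path from $s$ to $t$ is still longer than $T|st|$.

Suppose that some sequence of perturbations tending to zero has dilation at most $T$. After passing to a subsequence, we may assume that the shortest path from $s$ to $t$ always visits the same sequence of sites. This path eventually lies in $B(s,W)$, so the empty homothets of its edges lie in $B(s,CW)$. Along a further subsequence, their ratios and translation vectors converge.

Each limit contains the two endpoints of its edge, and is thus a homothet of $K$ with positive ratio. It is empty: if a site were in its interior, a fixed neighborhood of that site would lie in all late members of the sequence. The unperturbed graph therefore has a path from $s$ to $t$ of length at most $T|st|$, a contradiction.
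\end{proof}

In particular, the sites in Theorem~\ref{T:main} may be chosen from an open set of configurations.

The convex bodies in $\R^d$ form a locally compact metric space, as do those symmetric about the origin~\cite{S}. A subset of such a space is {\em meager} if it is a countable union of nowhere dense sets, and by Baire's theorem its complement is then dense. This notion of a property of most convex bodies goes back to Klee~\cite{K}; Matou\v sek~\cite{M} used it in discrete geometry.

\begin{theorem}\label{T:typical}
For every $d\ge3$, the convex bodies in $\R^d$ whose Delaunay graphs have bounded dilation form a meager set. The same holds within the space of unit balls of norms.
\end{theorem}

\begin{proof}
For each positive integer $T$, let $F_T$ be the set of bodies all of whose Delaunay graphs have dilation at most $T$. By Lemma~\ref{L:open}, $F_T$ is closed. By Theorem~\ref{T:main}, it contains no $\infty$-flat body. It is therefore enough to show that the $\infty$-flat bodies are dense.

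Every convex body can be approximated by one whose support function is infinitely differentiable away from the origin, and central symmetry can be preserved~\cite[Section~3.4]{S}. Add a small ball to such an approximation. The support function of the shadow is a restriction of that of the body, so it is smooth too. Because of the added ball, the shadow's radius of curvature is bounded away from zero as well as from infinity. The shadow is therefore round.

Now add a small cube $\{0\}\times[-\delta,\delta]^{d-2}$. This does not change the shadow. Every interior point of the shadow is the projection of an interior point of the previous body, so the new interior fiber over it contains an open cube of side $2\delta$. The new body is thus $\infty$-flat. Both additions preserve symmetry.
\end{proof}

The complement of $F_T$ is open and dense, so it contains polytopes arbitrarily close to the Euclidean ball. Thus, even among polytopes, dilation cannot be bounded in terms of fatness as it can in the plane.

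\section{Upper Bounds}

We finish with a limit on how fast the dilation can grow. It comes from the standard connectivity property mentioned in the introduction, together with a packing argument. In the plane, a bound of the same order is known for Gabriel graphs~\cite{BDEK}.

\begin{lemma}\label{L:conn}
If $S$ is finite, any two sites in a homothet $H$ of $K$ are joined by a path of $DG_K(S)$ that stays in $H$.
\end{lemma}

\begin{proof}
We use induction on the number of sites interior to $H$. If there are none, the two sites are adjacent. Otherwise let $z$ be an interior site. For each given site $u\ne z$, shrink $H$ about $u$ until $z$ is on its boundary. The result lies in $H$, contains $u$ and $z$, and has fewer interior sites. So both given sites are joined to $z$ within $H$.
\end{proof}

\begin{theorem}\label{T:ub}
For every convex body $K\subset\R^d$, $d\ge3$, the Delaunay graph of any $n$ sites has dilation $O(n^{1-1/d})$.
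\end{theorem}

\begin{proof}
By Lemma~\ref{L:conn}, there is a constant $A$ such that any two sites within distance $r$ are joined by a path of diameter at most $Ar$. Let $|st|=1$, and start with such a path from $s$ to $t$. We modify it in stages $i=1,\dots,I$, where $I=\lceil(\log_2n)/d\rceil$.

In stage $i$, call an edge {\em long} if its length exceeds $A2^{-i}$. While two long edges of the current walk start within distance $2^{-i}$ of each other, replace the part of the walk between their starting points by a path of diameter at most $A2^{-i}$. This removes a long edge and adds none, so the stage ends. Every new vertex is within $A2^{-i}$ of a vertex present when the stage began, so the walk always stays in $B(s,2A)$.

After stage $i$ the starting points of the long edges are $2^{-i}$-separated. There are thus $O(2^{id})$ edges longer than $A2^{-i}$, and later stages add none. Removing cycles from the final walk leaves a path of length at most
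$$nA2^{-I}+\sum_{i=1}^{I}O(2^{id})\,A2^{1-i}=O(n^{1-1/d}).$$
\end{proof}

The gap between Theorems~\ref{T:main} and~\ref{T:ub} is large, and we do not know whether some convex body has polynomially growing dilation. Theorem~\ref{T:main} also makes no claim about the Euclidean norm, the real $\ell_p$ norms, or any single polytope, none of which satisfies its hypothesis.

\begin{thebibliography}{99}

\bibitem{BGHP}
N. Bonichon, C. Gavoille, N. Hanusse, and L. Perkovi\'c.
The stretch factor of $L_1$- and $L_\infty$-Delaunay triangulations.
arXiv:1202.5127.

\bibitem{BCCS}
P. Bose, P. Carmi, S. Collette, and M. Smid.
On the stretch factor of convex Delaunay graphs.
{\em J. Computational Geometry} 1, 2010. arXiv:0804.1041.

\bibitem{BCD}
P. Bose, P. Carmi, M. Damian, J.-L. De Carufel, D. Hill, A. Maheshwari, Y. Liu, and M. Smid.
On the stretch factor of convex polyhedra whose vertices are (almost) on a sphere.
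arXiv:1507.06856.

\bibitem{BDS}
P. Bose, J.-L. De Carufel, and J. Stuart.
Tight routing and spanning ratios of arbitrary triangle Delaunay graphs.
arXiv:2506.12625.

\bibitem{BDEK}
P. Bose, L. Devroye, W. Evans, and D. Kirkpatrick.
On the spanning ratio of Gabriel graphs and $\beta$-skeletons.
{\em SIAM J. Discrete Math.} 20, 2006.

\bibitem{BS}
P. Bose and M. Smid.
On plane geometric spanners: a survey and open problems.
{\em Computational Geometry} 46, 2013.

\bibitem{C86}
L. P. Chew.
There is a planar graph almost as good as the complete graph.
{\em Proc. 2nd Symp. Computational Geometry}, 1986.

\bibitem{C89}
L. P. Chew.
There are planar graphs almost as good as the complete graph.
{\em J. Computer and System Sciences} 39, 1989.

\bibitem{DFS}
D. P. Dobkin, S. J. Friedman, and K. J. Supowit.
Delaunay graphs are almost as good as complete graphs.
{\em Discrete \& Computational Geometry} 5, 1990.

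\bibitem{E}
D. Eppstein.
Beta-skeletons have unbounded dilation.
{\em Computational Geometry} 23, 2002. arXiv:cs/9907031.

\bibitem{IKLM}
C. Icking, R. Klein, N.-M. L\^e, and L. Ma.
Convex distance functions in 3-space are different.
{\em Fundamenta Informaticae} 22, 1995.

\bibitem{KG}
J. M. Keil and C. A. Gutwin.
Classes of graphs which approximate the complete Euclidean graph.
{\em Discrete \& Computational Geometry} 7, 1992.

\bibitem{K}
V. Klee.
Some new results on smoothness and rotundity in normed linear spaces.
{\em Math. Annalen} 139, 1959.

\bibitem{M}
J. Matou\v sek.
The number of unit distances is almost linear for most norms.
{\em Advances in Mathematics} 226, 2011.

\bibitem{MCD}
G. Mo, K. Cheng, and H. Ding.
The stretch factor of planar Delaunay triangulations is nearly determined.
arXiv:2609.07979.

\bibitem{S}
R. Schneider.
{\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.
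Cambridge University Press, 2014.

\bibitem{X}
G. Xia.
The stretch factor of the Delaunay triangulation is less than 1.998.
{\em SIAM J. Computing} 42, 2013.

\end{thebibliography}

\end{document}
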